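\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}
\title{\LARGE The tree length of an evolving coalescent\\ determines its coalescence times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The compensated tree length of an evolving Kingman coalescent is a stationary real-valued process $\mathscr L$ which is not a semimartingale. We characterize it as the unique solution of a Poisson driven equation, and of a martingale problem, whose coefficients are functionals of its own past. This answers a question of Pfaffelhuber, Wakolbinger and Weisshaupt. The past of $\mathscr L$ determines all coalescence times of the present genealogy and is independent of its shape. The process is not Markov, and the length of its memory is exactly the time back to two ancestors. Even the jumps of $\mathscr L$ suffice for the reconstruction. This is a borderline phenomenon: in an evolving $\Lambda$-coalescent that comes down from infinity, the birth and death times of the extinct lines determine the coalescence times of the living population if and only if $\int\log(1/p)\,\Lambda(dp)=\infty$.
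\end{abstract}

\section{Introduction}
The genealogy of a large neutral population is, at any fixed time, a Kingman coalescent \cite{K82}. As time passes, old branches lose their last descendants and new ones appear at the tips. The result is a stationary tree-valued Markov process \cite{GPW}. Its two classical real-valued summaries are the depth and the length of the tree.

The evolution of the depth was analyzed in \cite{SD,PW,DDS}. For the length, Pfaffelhuber, Wakolbinger and Weisshaupt \cite{PWW} proved that, after subtraction of $2\log\mathrm N$, it converges to a c\`adl\`ag process $\mathscr L$ as the population size $\mathrm N$ tends to infinity. Limit theorems on shorter time scales are known for the external length \cite{DK17} and for the length of certain coalescents with multiple mergers \cite{S12,KSW}. Those limits are Gaussian processes or stable moving averages, and can be defined without mentioning trees. For $\mathscr L$ no such definition was available. It is asked in \cite{PWW} whether $\mathscr L$ can be characterized intrinsically by a stochastic dynamics, and in particular whether it is a semimartingale. Dahmer, Knobloch and Wakolbinger \cite{DKW} showed that it is not, since its quadratic variation is infinite. To our knowledge the first question has remained open.

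In the present paper we answer it. We give an explicit functional which, applied to the past of $\mathscr L$, returns every coalescence time of the current tree. This leads to a closed equation for $\mathscr L$ and to a well-posed martingale problem, and it shows that $\mathscr L$ generates a Poisson filtration (Theorem~\ref{T1}). We then identify exactly how much of the past must be remembered, and show that the past says nothing about the shape of the tree (Theorem~\ref{T2}).

The jumps of $\mathscr L$ are due to branches that break off the tree. They model sudden losses of genetic diversity \cite{RB}. One may ask whether these losses alone determine the coalescence times of the survivors. The question makes sense for every $\Lambda$-coalescent \cite{P99,Sa99} that comes down from infinity, and we settle it by an integral test (Theorem~\ref{T3}). The answer is yes for Kingman's coalescent and no for all Beta$(2-\alpha,\alpha)$-coalescents with $1<\alpha<2$. In the language of Ghosh and Peres \cite{GP}, this is a dichotomy between rigidity and tolerance for the point process of birth and death times of lines.

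One important ingredient is known. Simon and Derrida \cite{SD} found that the coalescence times evolve as a Markov process in which the $k$th oldest is removed at rate $k$. We use this in the rigorous form of \cite[Proposition~1]{DKW}. What is new in Theorem~\ref{T1} is that this infinite-dimensional process is a non-anticipating function of the single coordinate $\mathscr L$, and that the resulting equation has no other solution.

The paper is organized as follows. Section~\ref{S2} states the results on $\mathscr L$, and Section~\ref{S3} those on extinct lines. Section~\ref{S4} contains auxiliary results on the lookdown graph. Theorem~\ref{T1} is proved in Section~\ref{S5}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S6}.

\section{The dynamics of the tree length}\label{S2}
Let $(\mathscr T_t)_{t\in\mathbb R}$ be the evolving Kingman coalescent, realized in the lookdown graph that is recalled in Section~\ref{S31}. For $s<t$ let $A_{s,t}$ be the number of ancestors at time $s$ of the population at time $t$. The \emph{coalescence times} of $\mathscr T_t$ are
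\[T_k(t):=\inf\{r>0:A_{t-r,t}\le k\},\qquad k=1,2,\ldots\]
For fixed $t$, the differences $T_{k-1}(t)-T_k(t)$ are independent and exponential with rates $\binom k2$. By \cite[Propositions 3.1 and 3.2]{PWW}, the tree length process $\mathscr L$ is realized on this space as the c\`adl\`ag process which for each $t$ satisfies
\begin{equation}\label{eq:L}
\mathscr L_t=\lim_{n\to\infty}\Big(\sum_{k=2}^nk\big(T_{k-1}(t)-T_k(t)\big)-2\log n\Big)\qquad\text{a.s.}
\end{equation}

\subsection{Reading a tree from a path}
Let $x:\mathbb R\to\mathbb R$ be c\`adl\`ag without upward jumps, and write $h_d:=x_{d-}-x_d$. Think of a jump at time $d$ as the loss of a branch of length $h_d$. The part of this branch that was already present at time $s<d$ has length $(h_d-(d-s))^+$. If we subtract from $x_s$ all such parts that are lost by time $t$, what remains should be the length of the part of the time-$t$ tree that lies before $s$. This suggests to define, for $s<t$,
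\begin{equation}\label{eq:y}
y_t(s):=\Big(x_s-\lim_{\varepsilon\downarrow0}\Big[\sum_{s<d\le t}\big(h_d-(d-s)-\varepsilon\big)^+-2\log\frac2\varepsilon\Big]\Big)^+.
\end{equation}
For each $\varepsilon$ the sum has finitely many non-zero terms.

\begin{definition}[Admissible paths]
The path $x$ is \emph{admissible} if the limit in \eqref{eq:y} exists in $\mathbb R$ for all $s<t$, and if for each $t$ there are numbers $\tau_1(t)>\tau_2(t)>\cdots\downarrow0$ with
\begin{equation}\label{eq:adm}
y_t(s)=(s-t+\tau_1(t))^++\sum_{k\ge1}(s-t+\tau_k(t))^+,\qquad s<t.
\end{equation}
We then put $H_1:=2\tau_1-\tau_2$ and $H_k:=\tau_k$ for $k\ge2$.
\end{definition}

Thus $y_t$ is required to be piecewise linear with slopes $0,2,3,4,\ldots$, and the $\tau_k(t)$ locate its kinks. They depend only on $(x_u)_{u\le t}$. We will see in Section~\ref{S5} that they are c\`adl\`ag in $t$.

\subsection{The evolution of the tree length}
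\begin{theorem}[Intrinsic characterization]\label{T1}\mbox{}
\begin{enumerate}
\item Almost surely the path of $\mathscr L$ is admissible, and $\tau_k(t)=T_k(t)$ for all $k$ and $t$.
\item There are independent Poisson processes $\mathcal P_1,\mathcal P_2,\ldots$ on $\mathbb R$ with rates $1,2,\ldots$ such that almost surely $\mathscr L$ is the only admissible path $x$ with
\begin{equation}\label{eq:sde}
x_t-x_{t-}=-\sum_{k\ge1}H_k(t-)\,1_{\{t\in\mathcal P_k\}}\qquad\text{for all }t\in\mathbb R.
\end{equation}
For every $t$, the path $(\mathscr L_u)_{u\le t}$ and the family $(\mathcal P_k\cap(-\infty,t])_{k\ge1}$ generate the same $\sigma$-field up to null sets.
\item A process with admissible paths has the law of $\mathscr L$ if and only if, in its natural filtration, its jump measure $\sum_{t:h_t>0}\delta_{(t,h_t)}$ has the compensator
\begin{equation}\label{eq:mp}
dt\sum_{k\ge1}k\,\delta_{H_k(t-)}(dh).
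\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[The equation in integral form]
Only the jumps are prescribed in \eqref{eq:sde}. The growth between them is forced by admissibility, and the solution satisfies
\begin{equation}\label{eq:int}
x_t-x_s=\lim_{n\to\infty}\Big((n+1)(t-s)-\sum_{k\le n}\int_{(s,t]}(H_k-\tau_{n+1})(u-)\,\mathcal P_k(du)\Big).
\end{equation}
The special form of $H_1$ reflects that, when the most recent common ancestor changes, the stem leading to the new root is lost as well.
\end{remark}

\subsection{The memory of the tree length}
The \emph{shape} of $\mathscr T_t$ is the sequence of partitions of $\mathbb N$ through which the coalescent passes. It encodes the topology of the tree and all family sizes.

\begin{theorem}[Memory]\label{T2}
Fix $s<t$ and let $\mathcal F:=\sigma(\mathscr L_u:s\le u\le t)$. Then $A_{s,t}$ is $\mathcal F$-measurable, and the following holds.
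\begin{enumerate}
\item On $\{A_{s,t}\le2\}$, all $T_k(t)$ are $\mathcal F$-measurable, and $(\mathscr L_u)_{u\le t}$ and $(\mathscr L_u)_{u\ge t}$ are conditionally independent given $\mathcal F$.
\item Almost surely on $\{A_{s,t}\ge3\}$, the conditional law of $T_2(t)$ given $\mathcal F$ has a density, and the conditional independence in 1.\ fails.
\item The shape of $\mathscr T_t$ is independent of $(\mathscr L_u)_{u\le t}$.
\end{enumerate}
\end{theorem}

\begin{remark}[No Markov property]
Since $A_{s,t}\le2$ means $T_2(t)<t-s$, the memory of $\mathscr L$ at time $t$ has length exactly $T_2(t)$. This variable has mean $1$ and is unbounded. So $\mathscr L$ is not Markov, and no window of fixed length makes it so. Theorems~\ref{T1} and~\ref{T2} also identify the conditional law of $\mathscr T_t$ given the past of $\mathscr L$: it is Kingman's coalescent conditioned on all its coalescence times.
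\end{remark}

\section{Reconstruction from the extinct lines}\label{S3}
Formula \eqref{eq:y} uses the values of $\mathscr L$ as well as its jumps. We now ask what the lost branches reveal by themselves. Let $\Lambda$ be a finite measure on $[0,1)$ whose coalescent comes down from infinity. Kingman's coalescent is the case $\Lambda=\delta_0$.

\subsection{The lookdown graph}\label{S31}
We use the construction of Donnelly and Kurtz \cite{DK99} in the following parametrization. \emph{Events} $(u,p,k,\eta)\in\mathbb R\times[0,1)\times\mathbb N\times\{0,1\}^{\mathbb N}$ form a Poisson process with intensity $du\otimes Q$, where
\begin{equation}\label{eq:Q}
Q(dp,\{k\},d\eta):=\Lambda(dp)\,k(1-p)^{k-1}\,\mathrm{Ber}_p^{\otimes\mathbb N}(d\eta).
\end{equation}
We call $k$ the \emph{rank} of the event. At all times each of the levels $1,2,\ldots$ is occupied by one \emph{line}. At an event, form the word $0^k1\eta$. New lines are born on the levels where this word has a one. The old lines move, keeping their order, to the levels where it has a zero. The parent of the new lines is chosen uniformly from the levels $1,\ldots,k$. For $p>0$ this is the usual rule: at rate $p^{-2}\Lambda(dp)$ each level takes part with probability $p$, and the lowest participant is the parent. The second lowest is $k+1$.

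The line on level $1$ is immortal and is excluded from all counts of lines below. Every other line is born at some time $b$ and dies at the time $d$ at which its level reaches infinity. A line is born above its parent, and lines never cross. Hence the number of ancestors is
\begin{equation}\label{eq:A}
A_{s,t}=1+\#\{\text{lines with }b\le s\text{ and }d>t\}.
\end{equation}
For fixed $t$, $(A_{t-r,t})_{r>0}$ is the block counting process of a $\Lambda$-coalescent. By monotonicity, almost surely $A_{s,t}<\infty$ for all $s<t$, and every line dies. For $\Lambda=\delta_0$ each event creates a single line, and $T_k(t)$ is the age of the $k$th oldest line alive at time $t$.

\subsection{Rigidity and tolerance}
The \emph{record} $\mathscr R_t$ is the collection of the pairs $(b,d)$ of all lines with $d\le t$. It contains none of the lines counted in \eqref{eq:A}. For a birth time $b$ that occurs in $\mathscr R_t$, let $d(b)$ be the largest $d$ with $(b,d)\in\mathscr R_t$, and set
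\[\rho_t(b):=1+\#\{(b',d')\in\mathscr R_t:b'<b,\ d'>d(b)\}.\]
Put $g_j:=\int(1-p)^{j-1}\Lambda(dp)$ and $\sigma_n:=\sum_{j\le n}g_j/j$. For an interval $I$ define, if the limit exists,
\begin{equation}\label{eq:Phi}
\Phi_t(I):=\lim_{n\to\infty}\frac1{|I|\,\sigma_n}\Big(\sum_{b\in I:\,\rho_t(b)\le n}\frac1{\rho_t(b)}-|I|\sum_{j\le n}g_j\Big).
\end{equation}
Each birth time is counted once in the sum. Note that $\sigma_n\uparrow\int(1-p)^{-1}\log(1/p)\,\Lambda(dp)$. Hence $\sigma_n\to\infty$ if and only if
\begin{equation}\label{eq:log}
\int_{[0,1)}\log\frac1p\,\Lambda(dp)=\infty,
\end{equation}
which includes the case $\Lambda(\{0\})>0$.

\begin{theorem}[Rigidity and tolerance]\label{T3}\mbox{}
\begin{enumerate}
\item If \eqref{eq:log} holds, then $\mathscr R_t$ determines $(A_{s,t})_{s<t}$. More precisely, almost surely for all $s<t$ there is $\delta>0$ such that
\[A_{s,t}=1+\Phi_t(I)\qquad\text{for all intervals $I\subset(s,s+\delta)$ with rational end points.}\]
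\item If \eqref{eq:log} fails, then for all $s<t$ the conditional law of $A_{s,t}$ given $\mathscr R_t$ has unbounded support almost surely.
\item Let $\Lambda=\delta_0$, and compute $\Phi_t$ from the pairs $(d-h_d,d)$ given by the jumps of $\mathscr L$ up to time $t$, in place of $\mathscr R_t$. Then assertion 1 holds with $\Phi_t(I)^+$ in place of $\Phi_t(I)$. In particular, $\mathscr L_t$ is a function of the jumps of $\mathscr L$ up to time $t$.
\end{enumerate}
\end{theorem}

\begin{remark}[Examples]
Condition \eqref{eq:log} fails for the Beta$(2-\alpha,\alpha)$-coalescents with $1<\alpha<2$. It can hold without a Kingman component. The measures $p^{-1}(\log\frac1p)^{-\kappa}dp$ on $(0,\frac12)$, $\kappa>1$, all come down from infinity, and they satisfy \eqref{eq:log} if and only if $\kappa\le2$.
\end{remark}

\begin{remark}[Idea of the proof]
The $K$ unseen lines that span the interval $[s,t]$ lie below all lines born shortly after $s$. The ranks that can be computed from the record are therefore the true ranks minus $K$. The question becomes whether a shift of the ranks can be detected in the Poisson process \eqref{eq:Q}, and the series $\sum g_j/j$ decides this. Lookdown graphs in which the lowest levels are left undisturbed were used, for a different purpose, by H\'enard \cite{H13}.
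\end{remark}

\section{Auxiliary results on the lookdown graph}\label{S4}
In Sections~\ref{S41} and~\ref{S42} the measure $\Lambda$ is as in Section~\ref{S3}. In Sections~\ref{S43} and~\ref{S44} we have $\Lambda=\delta_0$.

\subsection{Lines die one at a time}\label{S41}
Labb\'e \cite[Theorem 1.6 and Conjecture 1.8]{Lab} proved the next statement under regular variation and conjectured it in general. We need the general case as a tool and include a proof. The level of a line is, up to a shift by one, a fixation line in the sense of \cite{PW,H15}.

\begin{lemma}\label{L:ties}
Almost surely no two lines die at the same time.
\end{lemma}

\begin{proof}
Two lines that die together are both alive at some rational time. So it suffices to follow the two lines that start at time $0$ on given levels. We write their current levels as $n+1<n'+1$, and put $m:=n'-n$. Events with $p>\frac12$ occur at a finite rate and keep finite levels finite. Restarting after each of them, we may assume that $\Lambda$ is carried by $[0,\frac12]$. Let
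\[\psi(x):=\int\Big(\frac{xp}{1-p}-1+(1-p)^x\Big)\frac{\Lambda(dp)}{p^2},\]
where the integrand, including the factor $p^{-2}$, is $x(x+1)/2$ at $p=0$. By \cite{S00}, coming down from infinity is equivalent to $\sum_j1/\gamma_j<\infty$, where $\gamma_j:=\int(jp-1+(1-p)^j)p^{-2}\Lambda(dp)$. The increasing sequence $\gamma_j/j$ then tends to infinity, while discarding $p>\frac12$ changes $\gamma_j$ by $O(j)$. Since $\psi(j)\ge\gamma_j$, we have $\int_1^\infty dx/\psi(x)<\infty$.

Below, $c$ and $C$ are positive constants that depend only on $\Lambda$. We have $\psi(0)=0\le\psi'(0)$, and $\psi''$ is bounded, non-negative and non-increasing. Therefore
\[\psi(x)\le x\psi'(x)\le2\psi(x),\qquad x\psi''(x)\le\psi'(x).\]
In particular $\log\psi$ is concave, $\psi(2x)\le4\psi(x)$, and $\psi'(x)\le Cx$ for $x\ge1$.

For an event, let $a_j$ be the number of ones between the $(j+1)$st and the $(j+2)$nd zero of its word. The event moves $n$ to $n+R_n$, where $R_n:=a_0+\cdots+a_{n-1}$. Given $p$ and $k$, we have $a_j=0$ for $j<k-1$, and $a_{k-1}-1,a_k,a_{k+1},\ldots$ are independent and geometric with mean $p/(1-p)$. Writing $\langle\cdot\rangle$ for integration against $Q$, and summing over $k$, we obtain
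\begin{equation}\label{eq:mom}
\langle a_j\rangle=\psi(j+1)-\psi(j),\qquad\langle a_j^2\rangle\le3\langle a_j\rangle,\qquad\langle a_ia_j\rangle\le C\quad(i<j).
\end{equation}
For the last bound, note that $a_i>0$ forces $j\ge k$, so that the contribution of a given $p>0$ is at most $(p/(1-p))^2p^{-2}\le4$.

Consider
\[D:=\int_n^{n'}\frac{dx}{\psi(x)},\qquad w(dx):=\frac{dx}{D\,\psi(x)}\quad\text{on }[n,n'].\]
Let $R(x)$ be the linear interpolation of $(R_j)$, let $a(x)$ be its slope, and put $\bar a:=\int a\,dw$. Denote by $D^*$ the value of $D$ after the event. The substitution $x\mapsto x+R(x)$ and the concavity of $\log\psi$ give
\[\frac{D^*}D=\int(1+a(x))\frac{\psi(x)}{\psi(x+R(x))}\,w(dx)\ge\int(1+a)\,e^{-R\psi'/\psi}\,dw.\]
Jensen's inequality for the probability measure $(1+a)w/(1+\bar a)$ yields
\begin{equation}\label{eq:jensen}
\log\frac{D^*}D\ge\int\Big(a-R\frac{\psi'}\psi\Big)dw-\int aR\frac{\psi'}\psi\,dw-\frac{\bar a^2}2.
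\end{equation}
We integrate the three terms against $Q$. Since $\psi''$ is bounded, $\langle a(x)\rangle\ge\psi'(x)-C$ and $\langle R(x)\rangle\le\psi(x)+C$. So the first term contributes at least $-C$. By \eqref{eq:mom}, $\langle a(x)R(x)\rangle\le Cx$, and $\psi'/\psi\le2/x$. So the second contributes at least $-C$. For the third, put $w_j:=w([j,j+1])\le1/(D\psi(j))$. Using $\langle a_j\rangle\le C\psi(j)/j$ and $D\ge(m\wedge n)/(4\psi(n))$, we get
\[\langle\bar a^2\rangle\le C+3\sum_jw_j^2\langle a_j\rangle\le C+\frac C{nD}\le C+C\frac{\psi'(n)}m.\]
Hence the generator $\mathcal G$ of the Markov chain $(n,n')$ satisfies $\mathcal G(-\log D)\le C+C\psi'(n)/m$.

An event increases $m$ by $X:=R_{n'}-R_n\ge0$. By \eqref{eq:mom}, $\langle X\rangle\ge m\psi'(n)$ and $\langle X^2\rangle\le3\langle X\rangle+Cm^2$. If $m\le\psi'(n)$, then $m^2\le\langle X\rangle$, and so
\[Q(X\ge1)\ge\langle X\rangle^2/\langle X^2\rangle\ge c\,m\psi'(n).\]
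Each such event lowers $1/m$ by at least $1/(2m^2)$. In all cases, therefore, $\mathcal G(1/m)\le c-c\,\psi'(n)/m$. For a suitable constant $C_1$, the function $U:=-\log D+C_1/m$ is thus bounded below and satisfies $\mathcal GU\le C$.

Let $\zeta_M$ be the first time at which $n'\ge M$. Dynkin's formula gives $\sup_M\mathbb E[U(\zeta_M\wedge r)]<\infty$ for each $r>0$. If both lines died at the same time before $r$, then $n\to\infty$ along $(\zeta_M)$. This would give $D\to0$ and $U(\zeta_M\wedge r)\to\infty$. By Fatou's lemma this has probability zero.
\end{proof}

Consider an event of rank $k$ at time $b$. By the lemma, the line born on level $k+1$ is the last of the new lines to die, at time $d$ say. The older lines that outlive it are exactly those below it at its birth. Thus
\begin{equation}\label{eq:rank}
k=1+\#\{\text{lines with }b'<b\text{ and }d'>d\}.
\end{equation}

\subsection{The number of events of a given rank}\label{S42}
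Let $N_k(I)$ be the number of events of rank $k$ in a bounded interval $I$, and put $N_k(I):=0$ for $k\le0$.

\begin{lemma}\label{L:lln}
Assume \eqref{eq:log}. For each $K\in\mathbb Z$, almost surely
\[\frac1{\sigma_n}\Big(\sum_{j\le n}\frac{N_{j+K}(I)}j-|I|\sum_{j\le n}g_j\Big)\xrightarrow{n\to\infty}K|I|.\]
\end{lemma}

\begin{proof}
The $N_k(I)$, $k\ge1$, are independent and Poisson with means $kg_k|I|$. For $j>|K|$ the $j$th summand thus has mean $|I|(g_{j+K}+Kg_{j+K}/j)$. Its variance is at most $2|I|g_{j+K}/j$. Since $(g_j)$ is monotone and bounded, $\sum_{j>|K|}|g_{j+K}-g_j|<\infty$. Hence the expression in parentheses has mean $K|I|\sigma_n+O(1)$. Moreover, $\sum_jg_j/(j\sigma_j^2)<\infty$ and $\sigma_n\to\infty$. Kolmogorov's strong law completes the proof.
\end{proof}

\subsection{Coalescence times near the tree top}\label{S43}
Now let $\Lambda=\delta_0$. Let $\mathcal P_k$ be the set of death times of the lines born on level $k+1$. By \cite[Proposition 1]{DKW}, the $\mathcal P_k$, $k\ge1$, are independent Poisson processes with rates $k$. By \eqref{eq:rank}, a line that dies at a point of $\mathcal P_k$ is the $k$th oldest just before its death. Therefore the birth times $\beta_k(t):=t-T_k(t)$ are non-decreasing c\`adl\`ag step functions of $t$, with
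\begin{equation}\label{eq:rule}
\beta_k(t)=\begin{cases}\beta_{k+1}(t-),&t\in\mathcal P_1\cup\cdots\cup\mathcal P_k,\\ \beta_k(t-),&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{L:unif}
Almost surely, for all $t\in\mathbb R$ and with Euler's constant $\gamma$,
\begin{align}
\mathscr L_t&=2\gamma-2+T_1(t)+\sum_{k\ge1}\Big(T_k(t)-\frac2k\Big)\label{eq:series}\\
&=T_1(t)+\lim_{\varepsilon\downarrow0}\Big(\sum_{k\ge1}(T_k(t)-\varepsilon)^+-2\log\frac2\varepsilon\Big).\label{eq:eps}
\end{align}
The series in \eqref{eq:series} converges locally uniformly in $t$.
\end{lemma}

\begin{proof}
The variable $T_k(t)$ has mean $2/k$. For $r\ge2$ its $r$th cumulant is
\[(r-1)!\sum_{j>k}\binom j2^{-r}=O(k^{1-2r})=O(k^{-3r/2}).\]
Its 16th central moment is thus $O(k^{-24})$, and $\mathbb P[|T_k(t)-2/k|>k^{-5/4}]=O(k^{-4})$. Apply this on a grid of mesh $k^{-2}$ in $[-M,M]$, and use the monotonicity of $\beta_k$ between grid points. By the Borel--Cantelli lemma, almost surely
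\[\sup_{|t|\le M}|T_k(t)-2/k|\le2k^{-5/4}\qquad\text{for all large }k.\]
So the series converges locally uniformly and is c\`adl\`ag. The sum in \eqref{eq:L} equals $T_1+\sum_{k<n}T_k-nT_n$, and $nT_n\to2$. This proves \eqref{eq:series} for fixed $t$, and then for all $t$ by right continuity. Finally, let $n(\varepsilon):=\#\{k:T_k(t)>\varepsilon\}$. Then $\varepsilon n(\varepsilon)\to2$, and the sum in \eqref{eq:eps} is $\sum_{k\le n(\varepsilon)}T_k(t)-\varepsilon n(\varepsilon)$. Hence \eqref{eq:eps} follows from \eqref{eq:series}.
\end{proof}

\subsection{The shape of the tree}\label{S44}
The following is an intertwining argument in the spirit of \cite{RP}.

\begin{lemma}\label{L:shape}
The shape of $\mathscr T_t$ is independent of $(T_k(u))_{k\ge1,\,u\le t}$.
\end{lemma}

\begin{proof}
Restrict the lookdown graph to the first $\mathrm N$ levels. Let $\Pi^{\mathrm N}(u)$ be the shape of their genealogy at time $u$, and let $T^{\mathrm N}(u)$ be the decreasing vector of its $\mathrm N-1$ coalescence times. At a fixed time $s<t$, the shape is uniformly distributed and independent of $T^{\mathrm N}(s)$ \cite{K82}.

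An event among these levels first removes leaf $\mathrm N$, and with it the $k$th oldest branch point for some $k$. It then splits a leaf $i$ into the leaves $i$ and $j$, for a uniformly chosen pair $i<j$. For every shape with $\mathrm N-1$ leaves there are exactly $k$ ways of attaching leaf $\mathrm N$ so that the new branch point is the $k$th oldest. Hence, if the shape before the event is uniform, the reduced shape is uniform and independent of $k$. The splitting maps (reduced shape, pair) bijectively onto the shapes with $\mathrm N$ leaves. So the new shape is again uniform and independent of $k$.

The path of $T^{\mathrm N}$ on $[s,t]$ is a function of $T^{\mathrm N}(s)$, the event times and the indices $k$. By induction over the events, $\Pi^{\mathrm N}(t)$ is independent of this path. Now let $\mathrm N\to\infty$. For fixed $k$ and $u$, eventually $T_k^{\mathrm N}(u)=T_k(u)$. Likewise, the restriction to any finite set of the partition with $k$ blocks is eventually that of $\mathscr T_t$. Since $s$ was arbitrary, the lemma follows.
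\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}
Steps 1 and 2 show that $\mathscr L$ solves \eqref{eq:sde}. Steps 3 and 4, which are deterministic, give uniqueness. Step 5 treats the martingale problem.

\begin{step}[The jumps of $\mathscr L$]
The process $T_1+\sum_{k\le n}T_k$ grows at speed $n+1$. By \eqref{eq:rule}, it jumps only at times $d\in\mathcal P_j$ with $j\le n$. At such a time it decreases by $T_j(d-)-T_{n+1}(d-)$, and by an additional $T_1(d-)-T_2(d-)$ if $j=1$. By the uniform convergence in Lemma~\ref{L:unif}, $\mathscr L$ jumps exactly at the points of $\bigcup_j\mathcal P_j$, and
\begin{equation}\label{eq:jump}
d-h_d=\begin{cases}\beta_j(d-),&d\in\mathcal P_j,\ j\ge2,\\ 2\beta_1(d-)-\beta_2(d-),&d\in\mathcal P_1.\end{cases}
\end{equation}
Once assertion 1 is proved, this shows that $\mathscr L$ satisfies \eqref{eq:sde} and \eqref{eq:int}.
\end{step}

\begin{step}[Proof of assertion 1]
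Work on the event of probability one of Lemma~\ref{L:unif}, and let $s<t$. Let $b_0<\cdots<b_m$ be the birth times of the lines that are successively the oldest during $[s,t]$. Thus $b_0=\beta_1(s)<s$ and $b_m=\beta_1(t)$. By \eqref{eq:jump}, for $i<m$ the line born at $b_i$ causes a jump with $d-h_d=b_i-(b_{i+1}-b_i)$. For every other line that dies in $(s,t]$, the number $d-h_d$ is its birth time.

A line alive at time $s$ either dies in $(s,t]$ or is one of the finitely many that are still alive at $t$. Comparing \eqref{eq:y} with \eqref{eq:eps} at time $s$, we see that the limit in \eqref{eq:y} exists and that $y_t(s)=V^+$, where
\[V=(s-b_0)+\sum_{k\ge1}(s-\beta_k(t))^+-\sum_{i<m}c_i,\qquad c_i:=(s-2b_i+b_{i+1})^+-(s-b_i)^+.\]
Here $c_i\ge0$, and $c_i=b_{i+1}-b_i$ if $b_i\le s$. If $b_m\le s$, the last sum telescopes, and
\[V=(s-\beta_1(t))+\sum_k(s-\beta_k(t))^+.\]
Otherwise, let $l$ be the first index with $b_l>s$. Then $\sum_ic_i\ge b_l-b_0>s-b_0$, and all $(s-\beta_k(t))^+$ vanish, so $V<0$. In both cases \eqref{eq:adm} holds with $\tau_k(t)=T_k(t)$.
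\end{step}

\begin{step}[The kinks of an admissible path]
Let $x$ be any admissible path. In this step and the next we write $\beta_k(t):=t-\tau_k(t)$ for its kinks. From \eqref{eq:y}, for $s<t'<t$,
\begin{equation}\label{eq:flow}
y_t(s)=\Big(y_{t'}(s)-\sum_{t'<d\le t}(s-d+h_d)^+\Big)^+.
\end{equation}
Fix $k$ and $t$, and choose $s_0\in(\beta_k(t),t)$. Since $x$ is c\`adl\`ag, there is $\delta\in(0,t-s_0)$ such that no $d\ne t$ in $(t-\delta,t+\delta)$ has $d-h_d<s_0$. By \eqref{eq:flow}, the restriction of $y_u$ to $(-\infty,s_0]$ equals that of $y_t$ for $u\in[t,t+\delta)$. For $u\in(t-\delta,t)$ it equals a function $y_{t-}$ which does not depend on $u$, and
\begin{equation}\label{eq:update}
y_t(s)=\big(y_{t-}(s)-(s-t+h_t)^+\big)^+,\qquad s\le s_0.
\end{equation}
As $y_t(s_0)>0$, the left slope of $y_{t-}$ at $s_0$ is at least that of $y_t$, which is at least $k+1$. So both functions have at least $k$ kinks before $s_0$. It follows that $\beta_k$ is a c\`adl\`ag step function, which can jump only when $x$ does.

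Suppose now that $h_t=H_j(t-)$, and abbreviate $\beta_i:=\beta_i(t-)$. If $j\ge2$, then \eqref{eq:update} deletes the term $(s-\beta_j)^+$ from \eqref{eq:adm}. If $j=1$, then $t-h_t=2\beta_1-\beta_2$, and
\[\big(2(s-\beta_1)^+-(s-2\beta_1+\beta_2)^++(s-\beta_2)^+\big)^+=2(s-\beta_2)^+.\]
So the kink $\beta_1$ is deleted. Consequently, if $x$ solves \eqref{eq:sde}, its kinks obey \eqref{eq:rule}.
\end{step}

\begin{step}[Proof of assertion 2]
Almost surely the sets $\mathcal P_k$ are disjoint, locally finite and unbounded below. Let $x$ be an admissible solution of \eqref{eq:sde}, and fix $k$ and $t$. Let $u_k$ be the last point of $\mathcal P_1\cup\cdots\cup\mathcal P_k$ in $(-\infty,t]$. For $j>k$, let $u_j$ be the last point of $\mathcal P_1\cup\cdots\cup\mathcal P_j$ in $(-\infty,u_{j-1})$. By \eqref{eq:rule},
\begin{equation}\label{eq:back}
\beta_k(t)=\beta_{j+1}(u_j-)\le u_j\qquad\text{for all }j\ge k.
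\end{equation}
Hence $u_\infty:=\lim_ju_j\ge\beta_k(t)$. For $q<u_\infty$, the monotonicity of $\beta_{j+1}$ gives $\beta_k(t)\ge\beta_{j+1}(q)$, and the right side tends to $q$ as $j\to\infty$. Thus $\beta_k(t)=u_\infty$, which is a measurable function of the Poisson processes up to time $t$.

The Poisson processes therefore determine all functions $y_t$ and all jumps of $x$. Given $s$, choose $t>s$ such that $\mathcal P_1\cap(s,t]=\emptyset$. Then $\beta_1(t)=\beta_1(s)<s$, so $y_t(s)>0$, and \eqref{eq:y} can be solved for $x_s$. This proves uniqueness, and shows that $x=\Psi((\mathcal P_k)_k)$ for a fixed measurable map $\Psi$.

By the first paragraph and \eqref{eq:series}, $\mathscr L_t$ is a function of the Poisson processes up to time $t$. Conversely, the numbers $H_k(u-)$, $k\ge1$, are positive and distinct, so that
\begin{equation}\label{eq:P}
\mathcal P_k=\{u:h_u=H_k(u-)\}.
\end{equation}
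Hence $\mathcal P_k\cap(-\infty,t]$ is a function of $(\mathscr L_u)_{u\le t}$.
\end{step}

\begin{step}[Proof of assertion 3]
For any process with admissible paths, the $H_k(t-)$ are adapted and left continuous, hence predictable. By assertion 2, $\mathcal P_k$ has intensity $k$ in the natural filtration of $\mathscr L$. Together with \eqref{eq:sde} this gives \eqref{eq:mp} for $\mathscr L$, and so for every process with the same law.

Conversely, let $X$ have admissible paths and the compensator \eqref{eq:mp}. Define sets $\mathcal P_k^X$ from $X$ by \eqref{eq:P}. The compensator does not charge the predictable set $\{(t,h):h\ne H_k(t-)\text{ for all }k\}$. So $X$ has no jumps outside $\bigcup_k\mathcal P_k^X$, and it solves \eqref{eq:sde} with these sets. The point measure $\sum_k\sum_{t\in\mathcal P_k^X}\delta_{(t,k)}$ has at most one point at each time, and has the deterministic compensator $dt\sum_kk\delta_k$. By Watanabe's theorem \cite[Theorem II.4.8]{JS} it is a Poisson measure. Step 4 gives $X=\Psi((\mathcal P_k^X)_k)$, which has the law of $\mathscr L$. This proves Theorem~\ref{T1}.
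\end{step}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S6}
\subsection{Proof of Theorem \ref{T2}}
Assertion 3 follows from Lemma~\ref{L:shape} and \eqref{eq:series}. The restriction of $y_t$ to $[s,t)$ is $\mathcal F$-measurable, and its right slope at $s$ is $A_{s,t}1_{\{A_{s,t}\ge2\}}$. So $A_{s,t}$ is $\mathcal F$-measurable, and so are the kinks of $y_t$ in $(s,t)$.

\medskip\noindent
\emph{Assertion 1.} If $A_{s,t}=1$, all kinks lie in $(s,t)$. If $A_{s,t}=2$, the one remaining kink is found from $y_t(s)=2(s-\beta_1(t))$. Thus all $T_k(t)$ are $\mathcal F$-measurable on $\{A_{s,t}\le2\}$. By \eqref{eq:back} and \eqref{eq:series}, $(\mathscr L_u)_{u\ge t}$ is a function of $(T_k(t))_k$ and of the Poisson processes after time $t$. The latter are independent of $(\mathscr L_u)_{u\le t}$. This gives the conditional independence.

\medskip\noindent
\emph{Assertion 2.} We find a direction in which the birth times at time $s$ can be moved without changing $\mathscr L$ on $[s,t]$. Let $\mathcal H$ be generated by the sets $\mathcal P_k\cap(s,t]$. It is independent of $\beta:=(\beta_i(s))_{i\ge1}$. For $u\in(s,t]$, let $J_u$ be the finite set of those $i$ for which the line born at $\beta_i(s)$ is alive at time $u$. By \eqref{eq:back}, the set $J_u$ and the birth times of all other lines alive at $u$ are $\mathcal H$-measurable.

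Work on $\{A_{s,t}\ge3\}=\{\#J_t\ge2\}$. By \eqref{eq:series},
\begin{equation}\label{eq:lin}
\mathscr L_u=Z_u-\beta_{\min J_u}(s)-\sum_{i\in J_u}\beta_i(s),\qquad s<u\le t,
\end{equation}
where $Z_u$ is $\mathcal H$-measurable. Let $j_0<\cdots<j_m$ be the successive values of $\min J_u$, and let $l>j_m$ be the second smallest element of $J_t$. Define an $\mathcal H$-measurable vector $v$ by
\[v_l:=1,\qquad v_{j_q}:=-2^{q-m-1}\quad(0\le q\le m),\qquad v_i:=0\text{ otherwise.}\]
If $\min J_u=j_q$, then $J_u$ contains $j_q,\ldots,j_m,l$ and none of $j_0,\ldots,j_{q-1}$. Hence
\[v_{\min J_u}+\sum_{i\in J_u}v_i=-2^{q-m-1}-(1-2^{q-m-1})+1=0.\]
So \eqref{eq:lin} is unchanged when $\beta$ is replaced by $\beta':=\beta-\beta_l(s)v$. With right continuity at $s$, this shows that $\mathcal F\subset\mathcal H\vee\sigma(\beta')$ on our event.

Given $\mathcal H$ and $(\beta_i(s))_{i>l}$, the vector $(\beta_1(s),\ldots,\beta_l(s))$ has a Lebesgue density, because its gaps are independent exponential variables. Its image $(\beta'_1,\ldots,\beta'_{l-1},\beta_l(s))$ under an invertible linear map has one too. Therefore $\beta_2(t)=\beta_l(s)$ has a conditional density given $\mathcal H\vee\sigma(\beta')$, and hence given $\mathcal F$.

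Finally, consider the countable set $B:=\{d-h_d:d>t,\ h_d>0\}$. It is a function of $(\mathscr L_u)_{u\ge t}$, while $\beta_2(t)$ is a function of $(\mathscr L_u)_{u\le t}$. If the first point of $\mathcal P_1\cup\mathcal P_2$ after $t$ belongs to $\mathcal P_2$, then $\beta_2(t)\in B$ by \eqref{eq:jump}. So $\mathbb P[\beta_2(t)\in B\,|\,\mathcal F]\ge\frac23$. Wherever $\beta_2(t)$ has a conditional density, conditional independence would make this probability zero.\qed

\subsection{Proof of Theorem \ref{T3}}
\emph{Assertion 1.} Work on the event that Lemma~\ref{L:ties} holds and that Lemma~\ref{L:lln} holds for all $K$ and all rational intervals. Let $s<t$ and $K:=A_{s,t}-1$. Since $A_{u,t}$ is finite for $u<t$, there is $\delta\in(0,t-s)$ such that no line alive at time $t$ is born in $(s,s+\delta)$. Let $I\subset(s,s+\delta)$.

All lines created by an event at a time $b\in I$ belong to the record. Among the lines counted in \eqref{eq:rank}, exactly $K$ are missing from the record. So the event has rank $\rho_t(b)+K$. The number of $b\in I$ with $\rho_t(b)=j$ is therefore $N_{j+K}(I)$, and Lemma~\ref{L:lln} gives $\Phi_t(I)=K$.

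\medskip\noindent
\emph{Assertion 3.} Only jumps in $(s,t]$ enter $\Phi_t(I)$. By \eqref{eq:jump}, the pairs $(d-h_d,d)$ are those of the record, except for the finitely many $d\in\mathcal P_1\cap(s,t]$. For these the true birth time $b'$ is replaced by $d-h_d<b'$. Decrease $\delta$ so that $(s,s+\delta)$ contains none of these points $b'$ and $d-h_d$. Let $K'$ be the number of exceptional lines with $d-h_d\le s<b'$.

An exceptional line was born on level $2$, so it outlives all older lines. This has two consequences. First, each of the $K'$ lines raises $\rho_t(b)$ by one for every $b\in I$. An event at time $b\in I$ thus has rank $\rho_t(b)+K-K'$, and $\Phi_t(I)=K-K'$ by Lemma~\ref{L:lln}. Second, $K'>0$ implies $K=0$. Hence $\Phi_t(I)^+=K$ in all cases. So the jumps up to time $t$ determine all $T_k(t)$, and by \eqref{eq:series} they determine $\mathscr L_t$.

\medskip\noindent
\emph{Assertion 2.} Assume that \eqref{eq:log} fails, so that $\Lambda(\{0\})=0$. We insert an unseen line on level $2$. Let $u_0$ be the time of the last event of rank $1$ before $s$. Define a map $\theta$ on the configurations of events in $(-\infty,t]$ as follows:
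\begin{itemize}
\item the word $01\eta$ of the event at $u_0$ becomes $011\eta$;
\item the rank of every event in $(u_0,t]$ is increased by one;
\item nothing else is changed.
\end{itemize}
In the new graph one additional line is born at $u_0$, and it stays on level $2$ until time $t$. During $[u_0,t]$ every other mortal line is exactly one level higher than before. Birth times, and death times up to $t$, are not affected. Thus
\begin{equation}\label{eq:theta}
\mathscr R_t\circ\theta=\mathscr R_t,\qquad A_{s,t}\circ\theta=A_{s,t}+1.
\end{equation}

We claim that $\mathbb P\circ\theta^{-1}\ll\mathbb P$. We use the classical criterion for Poisson processes (see \cite{Tak}): if $\mu$ is $\sigma$-finite and $\int(1-\sqrt f)^2d\mu<\infty$, then the Poisson law with intensity $f\mu$ is absolutely continuous with respect to the one with intensity $\mu$. The image of $Q$ under $k\mapsto k+1$ is $fQ$, where
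\[f(p,k)=\frac{k-1}{k(1-p)},\qquad1-f(p,k)=\frac{1-kp}{k(1-p)}.\]
For $p\le\frac12$, the inequality $(1-\sqrt f)^2\le(1-f)^2$ gives
\[\sum_kk(1-p)^{k-1}(1-\sqrt f)^2\le4\sum_k(1-p)^{k-1}\Big(\frac1k+kp^2\Big)\le8\log\frac1p+4.\]
For $p>\frac12$, the inequality $(1-\sqrt f)^2\le1+f$ bounds the same sum by $2/p^2\le8$. Hence $\int(1-\sqrt f)^2dQ<\infty$.

The map $\theta$ preserves $u_0$. Given $u_0$, the configuration consists of four independent pieces, on which $\theta$ acts separately.
\begin{itemize}
\item The events before $u_0$ are unchanged.
\item At $u_0$, the sequence $\eta$ is replaced by $1\eta$. This is an absolutely continuous change, since $p>0$.
\item On $(u_0,s]$, the intensity $1_{\{k\ge2\}}Q$ becomes $1_{\{k\ge3\}}fQ$. The criterion applies, since $Q(k=2)<\infty$.
\item On $(s,t]$, the intensity $Q$ becomes $fQ$, and the criterion applies again.
\end{itemize}
This proves the claim, and by iteration $\mathbb P\circ\theta^{-r}\ll\mathbb P$ for all $r\ge1$.

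Let $\pi(\mathscr R_t,j):=\mathbb P[A_{s,t}=j\,|\,\mathscr R_t]$. The event $\{\pi(\mathscr R_t,A_{s,t})>0\}$ has probability one, and so does its preimage under $\theta^r$. By \eqref{eq:theta}, this preimage is $\{\pi(\mathscr R_t,A_{s,t}+r)>0\}$. As $r$ is arbitrary, the conditional law has unbounded support.\qed

\end{document}
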